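# The rate–distance tradeoff for toric codes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the largest dimension of a toric code in $n$ variables over $\mathbb F_q$ with relative distance at least $1-\ell/(q-1)$ lies between $(1+c\ell)^n$ and $(1+\ell)^n$. Here $c>0$ is an absolute constant, and the result holds for all $q\ge3$, all $n$, and all integers $0\le \ell\le q-2$. In particular, over every fixed field with $q\ge 3$ there are toric codes of length $N$ with constant relative distance and dimension $N^{\Omega(1)}$. We also show that generalized toric codes over each such field, and ordinary toric codes over $\mathbb F_3$, attain any constant rate below $1$ with distance $\Omega(N/(\log N\log\log N))$. Over $\mathbb F_3$ this is optimal up to the factor $\log\log N$.

## 1. Introduction

Let $q\ge3$ be a prime power, and put
$$r=q-1,\qquad T=(\mathbb F_q^*)^n,\qquad N=r^n,\qquad Q=\{0,\dots,r-1\}^n.$$
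The monomials $t^a$, $a\in Q$, are exactly the characters $T\to\mathbb F_q^*$. They form a basis of the functions $T\to\mathbb F_q$. For nonempty $S\subseteq Q$, let $\mathcal L(S)$ be the span of the $t^a$ with $a\in S$. This is a *generalized toric code* of length $N$, dimension $|S|$ and rate $|S|/N$. Its relative distance is
$$\delta(S)=\min_{0\ne f\in\mathcal L(S)}\operatorname{wt}(f),\qquad \operatorname{wt}(f)=\Pr_{t\in T}[f(t)\ne0].$$

The code is a *toric code*, written $\mathcal L(P)$, if $S=P\cap\mathbb Z^n$ for a lattice polytope $P$. Every nonempty subset of $\{0,1\}^n$ has this form, so the two notions coincide for $q=3$.

We study
$$K_q(n,\delta)=\text{the largest dimension of a toric code with relative distance at least }\delta .$$

### Previous results

The *Minkowski length* $L(P)$ is the largest number of nontrivial lattice segments whose Minkowski sum lies in $P$. Soprunov and Soprunova [SS1] used it to bound the distance for $n=2$. Beckwith, Grimm, Soprunova and Weaver [BGSW] developed its combinatorics for $n=3$, and Meyer, Soprunov and Soprunova [MSS] obtained distance bounds in that dimension. These bounds require $q$ to be large in terms of $P$.

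For general $n$, the distance is known for simplices and boxes [LS], and for polytopes built by operations such as products, pyramids and joins [SS2, DHJM]. The benchmark is the $\ell$-th dilate of the standard simplex, with relative distance $1-\ell/r$ and dimension $\binom{n+\ell}{n}$. This dimension is polylogarithmic in $N$ for fixed $q$, and is about $\ell^n/n!$ for very large $\ell$. I know of no earlier family of toric codes over a fixed field with relative distance bounded below and dimension $N^{\Omega(1)}$.

Soprunov and Soprunova [SS2] asked for toric codes over a fixed field with both rate and relative distance bounded below. Bell, Monahan, Satriano, Situ and Xie [BMSSX] proved that there are none, as conjectured in [DHJM]. They showed that even dimension $N^{1-o(1)}$ forces the relative distance to tend to zero, because the polytope then contains large cubes. They also constructed sets of size $N^{1-\varepsilon}$ without large cubes, but this gives no lower bound on the distance.

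### New results

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $q\ge3$, $n\ge1$ and $0<\delta\le1$, and put $\ell=\lfloor(1-\delta)(q-1)\rfloor$. Then*
$$(1+c\ell)^n\le K_q(n,\delta)\le(1+\ell)^n .$$

The upper bound is a standard pigeonhole argument (compare [So]). The lower bound is new, and has two immediate consequences.

- For every $\varepsilon>0$, every $q\ge q_0(\varepsilon)$ and every $n$, there is a toric code with distance at least $(1-\varepsilon)N$ and dimension at least $N^{1-\varepsilon}$.
- Over every field there is an exact threshold. We have $K_q(n,\delta)=1$ for $\delta>1-1/r$, while $K_q(n,\delta)$ is exponential in $n$ for $\delta\le1-1/r$. At the threshold, the simplex gives only $n+1$.

For large $\ell$, a single polytope works over all fields.

**Theorem 2.** *For all integers $n\ge1$ and $\ell\ge2^{20}$ there is a lattice polytope $P\subseteq[0,\ell]^n$ with $L(P)\le\ell$ and at least $(1+2^{-22}\ell)^n$ lattice points, such that for every $q\ge\ell+2$, every nonzero $f\in\mathcal L(P)$ has at most $\ell(q-1)^{n-1}$ zeros in $T$.*

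This also bears on Soprunov's question [So] of how many lattice points a polytope of Minkowski length $\ell$ can have. The bound $(\ell+1)^n$ is correct up to an absolute constant in the base.

The next theorem treats small $\delta$ over a fixed field. Let
$$h(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)+\delta\ln r\ \le\ \delta\ln(er/\delta).$$

**Theorem 3.**

*(a) Let $0<\delta\le1-1/q$. Every nonempty $A\subseteq Q$ has a subset $S$ with*
$$\delta(S)>\delta\qquad\text{and}\qquad |S|\ge q^{-23}e^{-nh(\delta)}|A|.$$

*(b) For every $q$ and $0<R<1$ there is $\kappa>0$ such that, for all large $n$, some $S\subseteq Q$ has $|S|\ge RN$ and $\delta(S)>\kappa/(n\ln n)$. The code may be chosen to have a basis of functions with values in the prime field.*

Taking $A=Q$ in (a) gives generalized toric codes over every fixed field with dimension $N^{1-\varepsilon}$ and constant relative distance. Taking $q=4$ in (b) gives binary abelian codes of length $N=3^n$, of any rate below $1$, with distance $\Omega(N/(\log N\log\log N))$. For comparison, the distance bound for the explicit BiD codes [DNNK] on the same groups is about $N^{0.543}$ at constant rate.

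Over $\mathbb F_3$ both parts of Theorem 3 are nearly optimal.

**Corollary 4.** *For $0<\delta\le2/3$ and $N=2^n$,*
$$3^{-23}N^{1-\delta\log_2(2e/\delta)}\le K_3(n,\delta)\le4N^{1-\delta}.$$
*For fixed $0<R<1$ and large $n$, the best relative distance of a toric code over $\mathbb F_3$ of rate at least $R$ lies between $\kappa/(n\ln n)$ and $\log_2(4/R)/n$.*

Thus the exponent $1$ in the theorem of Bell et al. is sharp for toric codes over $\mathbb F_3$.

### Methods and scope

Section 3 applies the spectral argument for expander codes [SiSp] to one-parameter subgroups of $T$. The subgroups come from a cascade of sparse matrices, as in Spielman's codes [Sp]. Expander codes with Reed–Solomon local constraints on other evaluation domains appear in [KT] and [TZ]. The latter also uses multiplicative characters and an averaging argument. Section 4 amplifies the distance to the exact value $1-1/r$.

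Section 5 counts sparse polynomials of low weight by bounding the entropy of the answers in a sparse interpolation procedure in the style of Zippel [Z]. Entropy bounds on information sets of group codes are classical (see [BM]), and counting and learning of sparse functions are linked in [HR]. Theorem 3(a) is a finite-field counterpart of the uncertainty principle implied by Bourgain's $\Lambda(p)$ theorem [Bo].

The constructions are probabilistic. The constants are not optimized, and the $c$ obtained for $\ell<2^{20}$ is extremely small. I do not know whether ordinary toric codes over a fixed field with $q\ge4$ attain dimension $N^{1-\varepsilon}$ and constant relative distance for every $\varepsilon>0$.

## 2. Preliminaries and upper bounds

For nonempty $J\subseteq Q$, write $v_J(t)=(t^a)_{a\in J}\in\mathbb F_q^J$. The first lemma is a standard form of the uncertainty principle.

**Lemma 2.1.** *For every subspace $V\subseteq\mathbb F_q^J$, we have $\Pr_t[v_J(t)\in V]\le\dim V/|J|$. In particular, a polynomial with $s\ge1$ terms has weight at least $1/s$.*

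*Proof.* Choose $t_1,\dots,t_{|J|}$ so that the $v_J(t_i)$ form a basis. For every $t$, the vectors $v_J(tt_i)$ arise from these by an invertible diagonal map, so at most $\dim V$ of them lie in $V$. Average over $t$. For the last claim, take $V$ to be a hyperplane. ∎

**Lemma 2.2.** *Let $p_j$ be the probability that $j$ independent uniform elements of $\mathbb F_q^*$ sum to zero. Then $p_j\le1/r$ for $j\ge1$, and $p_j\le1/r-1/(2r^2)$ for $j\ge3$.*

*Proof.* We have $p_{j+1}=(1-p_j)/r$. This gives in turn $p_j\le1/r$ for $j\ge1$, then $p_j\ge1/(2r)$ for $j\ge2$, and then the second claim. ∎

**The upper bound in Theorem 1.** Suppose $P$ has more than $(\ell+1)^n$ lattice points. Two of them are congruent modulo $\ell+1$, so $P$ contains $a,a+v,\dots,a+(\ell+1)v$ for some lattice point $a$ and primitive vector $v$. Choose distinct $\alpha_0,\dots,\alpha_\ell\in\mathbb F_q^*$. The map $t\mapsto t^v$ is a surjective homomorphism onto $\mathbb F_q^*$. Hence $t^a\prod_i(t^v-\alpha_i)\in\mathcal L(P)$ vanishes on a fraction $(\ell+1)/r>1-\delta$ of $T$. ∎

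**The upper bounds in Corollary 4.** This is the usual cube argument, as in [BMSSX]. We claim that a set $S\subseteq\mathbb F_2^n$ of density $\rho\ge4N^{-2^{1-m}}$ contains an affine subspace of dimension $m$.

The case $m=1$ is clear. For $m\ge2$, some $v\neq0$ is the difference of at least $|S|^2/(4N)$ unordered pairs in $S$. These pairs form a subset of $\mathbb F_2^n/\langle v\rangle$ of density at least $\rho^2/2\ge4(N/2)^{-2^{2-m}}$, and induction applies.

An affine subspace $a+\langle u_1,\dots,u_m\rangle\subseteq S$ of dimension $m$ gives the codeword $t^a\prod_i(1+t^{u_i})$, of weight $2^{-m}$. Take the least $m$ with $2^{-m}<\delta(S)$. Then $S$ contains no such subspace and $2^{1-m}\ge\delta(S)$, so $|S|\le4N^{1-\delta(S)}$. Both upper bounds follow. ∎

The lower bounds in Corollary 4 are the case $q=3$ of Theorem 3.

## 3. A zero bound independent of the dimension

A *test system* is a finite family of vectors $u\in\mathbb Z^n$ with weights $\mu_u>0$ such that, for every integer $r\ge2$ and every $a\in\mathbb Z^n\setminus r\mathbb Z^n$,
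$$\sum_{u:\ r\nmid\langle u,a\rangle}\mu_u\ge1. \tag{1}$$
For a finite set or polytope $S$, put
$$w_u(S)=\max_{a,b\in S}\langle u,a-b\rangle,\qquad W(S)=\sum_u\mu_uw_u(S).$$
These quantities do not change on taking the convex hull.

For $z\in\mathbb F_q^*$ write $z^u=(z^{u_1},\dots,z^{u_n})$. For $Z\subseteq T$, put
$$b_u(Z)=\Pr_{t\in T,\ z\in\mathbb F_q^*}[t\in Z,\ tz^u\notin Z].$$

**Lemma 3.1.** *Fix a test system.*

*(a) If $Z\subseteq T$ has density $\zeta$, then $\sum_u\mu_ub_u(Z)\ge\zeta(1-\zeta)$.*

*(b) For $S\subseteq Q$, every nonzero $f\in\mathcal L(S)$ vanishes on at most a fraction $W(S)/r$ of $T$.*

*(c) Every lattice polytope satisfies $L(P)\le W(P)$.*

*Proof.* (a) Fix an injective homomorphism $\omega:\mathbb F_q^*\to\mathbb C^*$, and expand $1_Z(t)=\sum_{a\in Q}\phi_a\,\omega(t^a)$. The average of $\omega(z^{\langle u,a\rangle})$ over $z$ is $1$ if $r\mid\langle u,a\rangle$, and $0$ otherwise. By Parseval's identity,
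$$b_u(Z)=\sum_{a:\ r\nmid\langle u,a\rangle}|\phi_a|^2 .$$
By (1), the weighted sum of these is at least $\sum_{a\ne0}|\phi_a|^2=\zeta(1-\zeta)$.

(b) Let $Z=\{t:f(t)\ne0\}$, of density $\zeta>0$. For $t\in Z$, the Laurent polynomial $z\mapsto f(tz^u)$ is nonzero, and its exponents lie in an interval of length $w_u(S)$. It therefore has at most $w_u(S)$ roots in $\mathbb F_q^*$. Thus $b_u(Z)\le\zeta w_u(S)/r$, and (a) gives $1-\zeta\le W(S)/r$.

(c) By (1), every nontrivial lattice segment has $W\ge1$. The function $W$ is monotone under inclusion and additive under Minkowski sums. ∎

We now find large sets with small $W$. Put $\gamma=2^{-18}$. The next lemma is a standard unique-neighbour expansion statement.

**Lemma 3.2.** *For $n>1/\gamma$ there is a $0/1$ matrix with $n$ columns, at most $n/20$ rows, and four ones in each column, such that for every nonempty set $J$ of fewer than $\gamma n$ columns, some row has exactly one $1$ in $J$.*

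*Proof.* Take four groups of $b=\lfloor n/80\rfloor\ge n/81$ rows. Each column independently places a $1$ in a uniformly random row of each group.

Suppose $|J|=s$ and no row of a given group has exactly one $1$ in $J$. Then $J$ uses at most $\lfloor s/2\rfloor$ rows of that group, so some $\lfloor s/2\rfloor$ columns of $J$ cover the rows chosen by the others. This has probability at most $2^s(s/2b)^{s/2}=(2s/b)^{s/2}$. The total failure probability is at most
$$\sum_{1\le s<\gamma n}\Big(\frac{en}s\Big)^s\Big(\frac{2s}b\Big)^{2s}\le\sum_{s\ge1}(4e\cdot81^2\gamma)^s\le\sum_{s\ge1}3^{-s}<1.\qquad∎$$

**Proposition 3.3.** *For every $n$ there is a test system with the following property. For every power of two $M\ge2$ there is $S\subseteq\{0,\dots,M-1\}^n$ with*
$$|S|\ge(3M/4)^n,\qquad W(S)\le2^{19}M,\qquad w_u(S)\le M-1\ \text{ for all }u .$$

*Proof.* Put $n_0=n$, and let $U_0$ be the identity matrix. While $n_i>1/\gamma$, take an $n_{i+1}\times n_i$ matrix $A_i$ from Lemma 3.2 and put $U_{i+1}=A_iU_i$. The process stops at an index $k$ with $n_k\le1/\gamma$. Our family consists of the rows of $U_0,\dots,U_k$, where each row of $U_i$ has weight $1/(\gamma n_i)$.

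To check (1), take the largest $i$ with $U_ia\not\equiv0\pmod r$. We claim that at least $\gamma n_i$ coordinates of $U_ia$ are nonzero modulo $r$. This is clear if $i=k$. If $i<k$ and the claim failed, Lemma 3.2 would give $U_{i+1}a\not\equiv0$. So the family is a test system.

Put $M_i=\max(1,M/2^i)$. We construct sets
$$\{0,\dots,M-1\}^n=S_0\supseteq S_1\supseteq\dots\supseteq S_k$$
such that, as $a$ ranges over $S_i$, each coordinate of $U_ia$ stays in an interval of $M_i$ consecutive integers.

Suppose $S_i$ is given, and row $j$ of $A_i$ has $d_j$ ones. On $S_i$, coordinate $j$ of $U_{i+1}a$ stays in an interval of $d_j(M_i-1)+1$ integers. Cover this by $1+2d_j$ intervals of $M_{i+1}$ integers. Choose one interval for each row so as to retain the most points, and call the retained set $S_{i+1}$.

We have $\sum_jd_j=4n_i$. By the AM–GM inequality, and because $(1+x/m)^m$ increases with $m$,
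$$\frac{|S_i|}{|S_{i+1}|}\le\prod_j(1+2d_j)\le\Big(1+\frac{8n_i}{n_{i+1}}\Big)^{n_{i+1}}\le161^{n_i/20}.$$
Since $\sum_i n_i\le20n/19$ and $161^{1/19}<4/3$, the set $S=S_k$ has at least $(3M/4)^n$ points. Each row $u$ of $U_i$ has $w_u(S)\le M_i-1$, so
$$W(S)\le\gamma^{-1}\sum_i(M_i-1)\le2M/\gamma.\qquad∎$$

**Proof of Theorem 2.** Let $M$ be the largest power of two with $2^{19}M\le\ell$. Then $M\ge2$ and $M>2^{-20}\ell$. Let $P$ be the convex hull of the set in Proposition 3.3. Then $W(P)\le\ell$, and
$$3M/4\ge1+M/4\ge1+2^{-22}\ell .$$
Apply parts (b) and (c) of Lemma 3.1. ∎

## 4. The case $\ell=1$

Theorem 2 proves the lower bound of Theorem 1 for $\ell\ge2^{20}$, and the case $\ell=0$ is trivial. The following proposition covers the remaining values, with $c=\min(2^{-22},2^{-20}c_1)$.

**Proposition 4.1.** *There is an absolute constant $c_1>0$ such that $K_q(n,1-1/r)\ge(1+c_1)^n$ for all $q\ge3$ and $n\ge1$.*

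Fix $m\ge1$. Let $A\subseteq\{0,1\}^m$ be the set from Proposition 3.3 with $M=2$. Thus $|A|\ge(3/2)^m$ and $W(A)\le2^{20}$, and each $w_u(A)$ is $0$ or $1$. In this section $x$ ranges over $(\mathbb F_q^*)^m$, and
$$\eta=\frac1{200r^2},\qquad\varepsilon=2^{-93}.$$
We will append random coordinates to the points of $A$. Two lemmas keep the number of these coordinates independent of $q$.

**Lemma 4.2.** *If $J\subseteq A$ and $V\subseteq\mathbb F_q^J$ is a subspace with $\dim V<\varepsilon|J|$, then $\Pr_x[v_J(x)\in V]\le\eta/2$.*

*Proof.* If $r<2^{42}$, then $\varepsilon\le\eta/2$ and Lemma 2.1 applies. Suppose $r\ge2^{42}$. Put $Z=\{x:v_J(x)\in V\}$, and let $\zeta(V)$ be its density. We prove by induction on $j$ that
$$\dim V<2^{-j}|J|\quad\Longrightarrow\quad\zeta(V)\le r^{-(j+1)/2}.$$
The case $j=5$ implies the lemma.

For $j=0$, the set $Z$ lies in the zero set of a nonzero element of $\mathcal L(J)$. Lemma 3.1(b) gives $\zeta(V)\le2^{20}/r\le r^{-1/2}$.

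Now let $j\ge1$. By the case $j=0$, we may assume $0<\zeta(V)\le1/2$. Directions with $w_u(A)=0$ have $b_u(Z)=0$, and the other directions have total weight at most $2^{20}$. By Lemma 3.1(a), some $u$ with $w_u(A)=1$ satisfies
$$b_u(Z)\ge2^{-21}\zeta(V).$$

Split $J$ according to the two possible values of $\langle u,a\rangle$. Let $\pi_0,\pi_1$ be the coordinate projections for the lower and the higher value, and put $V'=\pi_0V+\pi_1V$. Then $\dim V'\le2\dim V$.

The vector $v_J(xz^u)$ is a nonzero multiple of $\pi_0v_J(x)+z\,\pi_1v_J(x)$. Hence, for each $x$, the set $\{z:xz^u\in Z\}$ is empty, a single point, or all of $\mathbb F_q^*$. If it is nonempty, then $v_J(x)\in V'$. Therefore
$$b_u(Z)=\Pr_{x,z_1,z_2}[xz_1^u\in Z,\ xz_2^u\notin Z]\le\zeta(V')/r .$$
It follows that $\zeta(V)\le2^{21}\zeta(V')/r\le r^{-1/2}\zeta(V')$, which completes the induction. ∎

**Lemma 4.3.** *There is an absolute constant $d$ such that, for every $q\ge3$, some $E\subseteq\{0,\dots,r-1\}^d$ has*
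$$|E|\ge(2/\eta)(2r)^{1/\varepsilon}\qquad\text{and}\qquad\delta(E)\ge1-r^{-1/3}.$$

*Proof.* The required size is at most $r^C$, where $C=11+2/\varepsilon$. If $r\ge(2C)^6$, take $E=\{0,\dots,\lfloor\sqrt r\rfloor\}^{2C}$. By the Schwartz–Zippel lemma, the fraction of zeros is at most $2C/\sqrt r\le r^{-1/3}$. Otherwise take $r^C\le(2C)^{6C}$ standard basis vectors and use Lemma 2.2. Pad with zero coordinates to reach a common dimension $d$. ∎

Call a map $\beta:J\to E$ *degenerate* if there are coefficients $c\in(\mathbb F_q^*)^J$ for which the polynomials
$$f_b(x)=\sum_{a\in J:\ \beta(a)=b}c_ax^a\qquad(b\in E)$$
have a common zero set of density at least $\eta$.

**Lemma 4.4.** *For nonempty $J\subseteq A$, a uniformly random $\beta:J\to E$ is degenerate with probability at most $2^{-|J|}$.*

*Proof.* Put $k=\lceil\varepsilon|J|\rceil$, and choose independent uniform points $x_1,\dots,x_k$. Let $\mathcal E$ be the event that the $v_J(x_i)$ are linearly independent and that, for some $c$, every $f_b$ vanishes at every $x_i$.

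If $\beta$ is degenerate, fix a witness $c$ and choose the points one at a time. By Lemma 4.2, with probability at least $\eta/2$ the next point is a common zero whose vector lies outside the span of the earlier vectors. Thus
$$\Pr[\mathcal E]\ge(\eta/2)^k\Pr[\beta\text{ is degenerate}].$$

Conversely, fix $c$ and points $x_i$ with independent vectors. The matrix $(c_ax_i^a)$ has $k$ independent columns, indexed by a set $J_0$. The vanishing conditions say that the indicator vector of each $\beta^{-1}(b)$ lies in its kernel. They therefore determine $\beta$ on $J_0$ from its values outside $J_0$, and hold with probability at most $|E|^{-k}$. Summing over $c$ gives $\Pr[\mathcal E]\le r^{|J|}|E|^{-k}$.

Together these bounds give $\Pr[\beta\text{ is degenerate}]\le r^{|J|}(2r)^{-k/\varepsilon}\le2^{-|J|}$. ∎

**Proof of Proposition 4.1.** A *block* consists of maps $\alpha:A\to\{1,\dots,50\}$ and $\beta:A\to E$, together with new variables $y_i\in\mathbb F_q^*$ and $z_i\in(\mathbb F_q^*)^d$ for $1\le i\le50$. Call the block *good* for a nonempty set $I\subseteq A$ if, for every $c\in(\mathbb F_q^*)^I$, the polynomial
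$$F=\sum_{a\in I}c_a\,x^a\,y_{\alpha(a)}\,z_{\alpha(a)}^{\beta(a)}=\sum_{i=1}^{50}y_iF_i(x,z_i)$$
vanishes on at most a fraction $1/r$ of its torus.

*Claim.* There is an absolute $\lambda<1$ such that a uniformly random block fails to be good for $I$ with probability at most $\lambda^{|I|}$.

Put $s=|I|$ and $J_i=I\cap\alpha^{-1}(i)$. By Hoeffding's inequality and Lemma 4.4, except with probability
$$50e^{-s/5000}+50\cdot2^{-s/100}, \tag{2}$$
every $J_i$ has at least $s/100$ elements and every $\beta|_{J_i}$ is nondegenerate.

Assume this, and fix $c$. Outside a set of $x$ of density at most $50\eta=1/(4r^2)$, all fifty polynomials $F_i(x,\cdot)\in\mathcal L(E)$ are nonzero. For such an $x$, the values $F_i(x,z_i)$ are independent. Fewer than three of them are nonzero with probability at most $\binom{50}2r^{-48/3}\le1/(4r^2)$. Applying Lemma 2.2 to the variables $y_i$, we get
$$\Pr[F=0]\le\frac1{4r^2}+\frac1{4r^2}+\Big(\frac1r-\frac1{2r^2}\Big)=\frac1r .$$
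So the failure probability is at most (2).

The block is also good whenever some $J_i$ is a singleton, because $F_i$ then never vanishes and Lemma 2.2 applies. So the failure probability is also at most $1-50^{-s}$. Using (2) for large $s$, and this bound for the finitely many remaining $s$, proves the claim.

Take $D=O(m)$ independent blocks on disjoint new variables, where $\lambda^D\le2^{-m-2}$. Since $\sum_{s\ge1}2^{ms}\lambda^{Ds}<1$, we can choose them so that every nonempty $I\subseteq A$ has a good block. For each $a\in A$, multiply $x^a$ by its monomials $y_{\alpha(a)}z_{\alpha(a)}^{\beta(a)}$ from all the blocks. Let $S$ be the resulting set of exponent vectors.

Consider a nonzero element of $\mathcal L(S)$, with terms indexed by $I$. Choose a block that is good for $I$, and fix the variables of all other blocks. This only multiplies the coefficients by nonzero scalars. Hence $\delta(S)\ge1-1/r$.

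A lattice point of $\operatorname{conv}S$ projects to a vertex of $[0,1]^m$. It is therefore a convex combination of the points of $S$ above that vertex, and there is only one such point. So $S$ is the set of lattice points of a polytope.

This polytope has at least $(3/2)^m$ lattice points and uses at most $C_1m$ coordinates, with $C_1$ absolute. For $n\ge C_1$, take $m=\lfloor n/C_1\rfloor$ and pad with zero coordinates. For $n<C_1$, use a unit segment. In both cases there are at least $(3/2)^{n/(2C_1)}$ lattice points. ∎

This completes the proof of Theorem 1.

## 5. Counting sparse polynomials of low weight

This section is independent of Sections 3 and 4. Fix $0<\delta\le1-1/q$. Call a nonzero function $f=\sum_{\chi\in I}c_\chi\chi$ *light* if $\operatorname{wt}(f)\le\delta$. Here all $c_\chi$ are nonzero, and the set of characters $I$ is the *spectrum* of $f$. A light function has $s=|I|\ge2$.

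We write $H$ for Shannon entropy, with natural logarithms. An $\mathbb F_q$-valued random variable that is nonzero with probability at most $\delta$ has entropy at most $h(\delta)$. We will recover $f$ from its values at few points, each of which is uniformly distributed.

### 5.1. The signature tree

Let $t_1,t_2,\dots$ be independent uniform points of $T$, and let $G_j=\langle t_1,\dots,t_j\rangle$. The *signature* of $\chi$ at level $j$ is the word
$$\sigma_j(\chi)=(\chi(t_1),\dots,\chi(t_j))\in(\mathbb F_q^*)^j .$$
Given the $t_i$, knowing $\sigma_j(\chi)$ is the same as knowing $\chi|_{G_j}$. For a word $w$, let $I_w$ be the set of $\chi\in I$ with signature $w$. Call $w$ *crowded* if $|I_w|\ge2$.

**Lemma 5.1.** *We have $\mathbb E\sum_{w\text{ crowded}}\sqrt{|I_w|}\le7s$. In particular, the expected number of crowded words is at most $5s$.*

*Proof.* Let $\Phi_j$ be the sum of $\sqrt{|I_w|}$ over words of length $j$, so that $0\le\Phi_j\le s$. Condition on $t_1,\dots,t_j$. Consider a word of length $j$ with $|I_w|=g\ge2$, and let $g_1,\dots,g_r$ be the sizes for its one-letter extensions.

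Two distinct characters agree at $t_{j+1}$ with probability at most $1/2$. Therefore $\mathbb E\sum g_i^2\le g+g(g-1)/2\le3g^2/4$. Hölder's inequality gives $\sum\sqrt{g_i}\ge g^{3/2}(\sum g_i^2)^{-1/2}$. By Jensen's inequality,
$$\mathbb E\sum\sqrt{g_i}\ge\sqrt{4g/3}\ge\tfrac87\sqrt g .$$
So each crowded word contributes at least $\sqrt g/7$ to the expected increase $\Phi_{j+1}-\Phi_j$, and the other words contribute zero. Sum over $j$. ∎

We use three further facts.

**Trees.** A prefix-closed set of $x\ge1$ words is specified by listing, in breadth-first order, which children of each word are present. There are thus at most $\binom{rx}{x-1}\le(er)^x$ such sets. A nonnegative integer random variable $X$ has $H(X)\le(1+\mathbb EX)\ln2$. Hence a random finite prefix-closed set $\mathcal T$ satisfies
$$H(\mathcal T)\le\ln2+\mathbb E|\mathcal T|\,\ln(2er). \tag{3}$$

**Indices.** The index $\iota_m=[T:G_m]$ is the number of characters that are trivial on $G_m$. For each $d\mid r$ there are at most $d^n$ characters of order $d$, and each is trivial on $G_m$ with probability $d^{-m}$. So
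$$\mathbb E\,\iota_m\le1+(r-1)2^{n-m}\qquad(m\ge n). \tag{4}$$

**Interpolation.** Distinct characters of a group are linearly independent. So, given at most $k$ characters, there is a list of $k$ points, with repetitions allowed, whose values determine the coefficients of any linear combination of these characters. We choose such *interpolation points* by a fixed rule.

### 5.2. Proof of Theorem 3(a)

**Proposition 5.2.** *The number of light functions with exactly $s$ terms is at most $\big(q^{20}e^{nh(\delta)}\big)^s$.*

*Proof.* Assume that such functions exist. Let $f$ be uniformly distributed among them, independently of $\mathbf t=(t_1,\dots,t_n)$.

*Side information.* Let $\mathcal T$ be the set of crowded words of length less than $n$. It is prefix-closed and contains the empty word. For $\chi\in I$, let $j(\chi)\in\{1,\dots,n\}$ be the least $j$ with $\sigma_j(\chi)\notin\mathcal T$. Define the multisets
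$$D_j=\big\{(\sigma_{\max(j,\,j(\chi))}(\chi),\ c_\chi):\chi\in I\big\},\qquad0\le j\le n .$$
Each entry of $D_0$ consists of a word of $\mathcal T$, one further letter, and a nonzero coefficient. Given $\mathcal T$ with $|\mathcal T|=x$, there are at most $\binom{x+s-1}sr^{2s}\le2^{x+s-1}r^{2s}$ possibilities for $D_0$. By (3) and Lemma 5.1,
$$H(D_0)\le5s\ln(4er)+s\ln(2r^2).$$

*Queries.* For $0\le j<n$, let $y_{j,1},\dots,y_{j,s}\in G_j$ be interpolation points for the restrictions of $I$ to $G_j$. They depend only on $t_1,\dots,t_j$ and the set $\sigma_j(I)$. Put
$$Y_{j,i}=f(t_{j+1}y_{j,i}).$$
Given $f,t_1,\dots,t_j$, the point $t_{j+1}y_{j,i}$ is uniform in $T$. Hence $H(Y_{j,i})\le h(\delta)$.

*Reconstruction.* We show by induction that $\mathbf t$, $D_0$ and the $Y_{j,i}$ determine every $D_j$. Suppose $D_j$ is known, with $j<n$. It gives $\sigma_j(I)$, and hence the points $y_{j,i}$. The values $Y_{j,i}$ then determine the function
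$$y\longmapsto f(t_{j+1}y)=\sum_{\chi\in I}c_\chi\,\chi(t_{j+1})\,\chi(y)\qquad(y\in G_j).$$
The entries that need another letter are those with $j(\chi)\le j$. For these, $\sigma_j(\chi)$ is not crowded, so the coefficient of $\chi|_{G_j}$ is exactly $c_\chi\chi(t_{j+1})$. Dividing by the known $c_\chi$ gives the new letter. This determines $D_{j+1}$.

Given $\mathbf t$ and $D_n$, each character has $\iota_n$ possibilities. By (4) and Jensen's inequality, $H(f\mid\mathbf t,D_n)\le s\ln r$. Therefore
$$H(f)=H(f\mid\mathbf t)\le H(D_0)+ns\,h(\delta)+s\ln r\le s\ln\big(2(4e)^5r^8\big)+ns\,h(\delta).$$
Since $2(4e)^5<3^{12}\le q^{12}$, the proposition follows. ∎

To prove Theorem 3(a), put $\rho=q^{-22}e^{-nh(\delta)}$. If $\rho|A|\le2$, a single point suffices. Otherwise, form $S$ by keeping each element of $A$ independently with probability $\rho$.

By Proposition 5.2, the expected number of light functions in $\mathcal L(S)$ is at most $\sum_{s\ge2}q^{-2s}\le1/72$. By Chernoff's bound, $|S|<\rho|A|/2$ with probability at most $e^{-\rho|A|/8}\le e^{-1/4}$. Since $1/72+e^{-1/4}<1$, some outcome has no light function and has $|S|\ge\rho|A|/2$. ∎

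### 5.3. Proof of Theorem 3(b)

To reach rates near $1$, we spend more queries and use less side information.

**Proposition 5.3.** *For every $q$ and $\varepsilon>0$ there is $\kappa>0$ such that, for all large $n$ and $\delta=\kappa/(n\ln n)$, the following holds for every $s$. At most $2e^{3\varepsilon s}$ sets of size $s$ are spectra of light functions.*

*Proof.* Put $\varepsilon'=\varepsilon/(7\ln(4er))$. Choose $k$ so large that
$$\min(1,ge^{-k/g})\le\varepsilon'\sqrt g\qquad\text{for all integers }g\ge2 .$$
This is possible because the inequality is automatic for $g\ge(\varepsilon')^{-2}$. Put $\kappa=\varepsilon/(4kr)$. For large $n$ we have $nh(\delta)\le2\kappa$.

Let $I$ be uniformly distributed among the spectra in question. Let $f$ be a light function with spectrum $I$, chosen by a fixed rule. Independently, choose uniform points $\mathbf t=(t_1,\dots,t_{2n})$ and $x_1,\dots,x_k$ of $T$.

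*Side information.* Put $f_w=\sum_{\chi\in I_w}c_\chi\chi$. Call a word $w$ of length at most $2n$ *hidden* if $I_w\ne\varnothing$ but $f_w(x_1)=\dots=f_w(x_k)=0$. Let $\mathcal T$ be the set of all prefixes of hidden words.

Condition on $f$ and $\mathbf t$, and let $|I_w|=g$. If $g\le1$, then $w\notin\mathcal T$. Suppose $g\ge2$. The sets $I_{w'}$, for $w'$ equal to or extending $w$, are pairwise nested or disjoint. So at most $g-1$ distinct ones have two or more elements. By Lemma 2.1, the polynomial attached to each of these vanishes at all of $x_1,\dots,x_k$ with probability at most $e^{-k/g}$. Hence $\Pr[w\in\mathcal T]\le\varepsilon'\sqrt g$.

Lemma 5.1 now gives $\mathbb E|\mathcal T|\le7\varepsilon's$. The hidden words form a subset of $\mathcal T$. By (3), the entropy of this subset is at most
$$\ln2+\mathbb E|\mathcal T|\ln(4er)\le\ln2+\varepsilon s .$$

*Queries.* For $1\le j\le2n$, at most $rs$ characters of $G_j$ agree on $G_{j-1}$ with an element of $I$. Choose $rs$ interpolation points $y\in G_j$ for them, and record $f(x_iy)$ for every such $y$ and every $i\le k$. Given $f$ and $\mathbf t$, each point $x_iy$ is uniform. The total entropy of the answers is therefore at most $2nkrs\,h(\delta)\le\varepsilon s$.

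*Reconstruction.* Given $\mathbf t$ and $\sigma_{j-1}(I)$, the answers at level $j$ determine $f_w(x_i)$ for all $i$ and all words $w$ of length $j$. Indeed, these are the coefficients of the functions $y\mapsto f(x_iy)$ on $G_j$. Together with the hidden words, they determine $\sigma_j(I)$. By induction we recover $\sigma_{2n}(I)$.

The set $I$ is now an $s$-element subset of a known set of size at most $s\iota_{2n}$. For every integer $\iota\ge1$ we have $\ln\binom{s\iota}s\le2s(\iota-1)$. By (4), the remaining entropy is at most $2sr2^{-n}$, which is at most $\varepsilon s$ for large $n$. Altogether,
$$H(I)=H(I\mid\mathbf t)\le\ln2+3\varepsilon s.\qquad∎$$

To prove Theorem 3(b), write $q=p^\nu$ with $p$ prime. Fix $\rho\in(R,1)$, and define $\varepsilon$ by $\rho^{1/\nu}=e^{-4\varepsilon}$. The orbits of the permutation $\chi\mapsto\chi^p$ of the characters have size at most $\nu$. Form $S$ by keeping each orbit independently with probability $\rho$. By Chebyshev's inequality, $|S|\ge RN$ with probability tending to $1$.

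A given set of $s$ characters lies in $S$ with probability at most $e^{-4\varepsilon s}$. By Lemma 2.1, a light function has at least $1/\delta$ terms. So, by Proposition 5.3, the probability that $\mathcal L(S)$ contains a light function is at most
$$\sum_{s\ge1/\delta}2e^{-\varepsilon s},$$
which tends to $0$ as $n\to\infty$.

Finally, $\mathcal L(S)$ is stable under the pointwise Frobenius map $f\mapsto f^p$. By Galois descent, it has a basis of $\mathbb F_p$-valued functions. ∎
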